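\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\ensuremath{(\mathrm{IP}_{#1})}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}
\title[Connectivity of uniform spanning forests]
{A sharp integral criterion for the connectivity of uniform spanning
forests on unimodular random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

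\begin{abstract}
We determine the volume growth that forces the uniform spanning forest of a
unimodular random weighted graph to be a single tree. If the root has finite
expected weight, then, almost surely on the event
\[
\sum_{n=1}^\infty\frac{n^3}{\mu(B(o,n))}=\infty,
\]
two independent random walks intersect infinitely often and the forest is
connected. An analogous test holds for any number of walks. Under a second
moment assumption, connectivity is equivalent to $\sum_n nP^n(o,o)=\infty$,
passes to invariant subgraphs, and holds for every local limit of finite
sphere packings in $\R^4$. The proofs compare a mass-transport upper bound
for the Green mass with a lower bound obtained by decomposing the Green
current into paths. Graphs of Laakso type show that the integral test is
sharp.
\end{abstract}

\maketitle

\section{Introduction}

Dimension four is critical for the intersection of random walk paths. Two
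independent walks on $\Z^N$ have infinitely many common points exactly when
$N\le4$, and three walks do so exactly when $N\le3$; see \cite{ET}. Pemantle
\cite{Pem} found the same threshold for the uniform spanning forest of
$\Z^N$, which is a single tree if and only if $N\le4$. On vertex-transitive
graphs, the role of $N$ is taken by the exponent of volume growth
\cite{BLPS,LPS}. It is natural to ask what remains true for graphs that are
homogeneous only in distribution, such as percolation clusters, random
environments, and local limits of finite graphs.

Let $G=(V,E,\mu)$ be a weighted graph. Unless stated otherwise, it is
infinite, connected and locally finite, and $\mu_{xy}=\mu_{yx}>0$ for
$x\sim y$. Put $\mu(x)=\sum_{y\sim x}\mu_{xy}$. The random walk and its
symmetric Green function are given by
\[
P(x,y)=\frac{\mu_{xy}}{\mu(x)},\qquad
g(x,y)=\frac1{\mu(y)}\sum_{n=0}^\infty P^n(x,y)\in(0,\infty].
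\]
We denote the graph distance by $d$, its closed balls by $B(x,n)$, and the
ball about the root $o$ by $B_n$. For $m:V\to[0,\infty)$ and $A\subset V$ we
abbreviate $m(A)=\sum_{x\in A}m(x)$.

For an integer $k\ge2$, say that $G$ has the \emph{intersection property}
\IP{k} if, for all starting points, the ranges of $k$ independent walks
almost surely have infinitely many vertices in common. The \emph{wired
uniform spanning forest} (WSF) is the limit of the weighted uniform spanning
trees along an exhaustion of $G$ with wired boundary. By theorems of
Benjamini, Lyons, Peres and Schramm \cite{BLPS,LPS},
\begin{equation}\label{eq:blps}
\text{the WSF of $G$ is almost surely connected}
\iff G\text{ has }\IP{2}.
\end{equation}
In that case the free and wired forests coincide.

A random rooted weighted graph $(G,o)$, possibly carrying further marks, is
\emph{unimodular} if
\begin{equation}\label{eq:mtp}
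\E\sum_{x\in V}F(G,o,x)=\E\sum_{x\in V}F(G,x,o)
\end{equation}
for every nonnegative measurable function $F$ of the isomorphism class of a
doubly rooted graph; see \cite{AL,BS}. This class contains Cayley graphs,
clusters of invariant percolations on them, and all local limits of uniformly
rooted finite graphs.

For unimodular graphs of finite mean degree, the WSF is known to have either
one or infinitely many trees; see \cite{AHNR}. The problem is to decide which
case occurs. Halberstam and Hutchcroft \cite{HH} proved connectivity for
unimodular random subgraphs of $\Z^N$ with $N\le4$, and used it to show that
the arboreal gas has at most one infinite tree. Their argument uses the
geometry of the ambient lattice. Without an ambient space two difficulties
arise. First, infinitely many expected intersections need not produce
infinitely many actual ones. Second, at quartic growth the Varopoulos--Carne
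bound guarantees only about $j^{-2}$ expected intersections at the time scale
$2^j$, which is summable. Our first theorem overcomes both difficulties and
identifies the exact volume threshold.

\begin{theorem}\label{thm:volume}
Let $(G,o)$ be unimodular with $\E\mu(o)<\infty$, and let $k\ge2$. Almost
surely, if
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty\frac{n^{2k-1}}{\mu(B_n)^{k-1}}=\infty,
\end{equation}
then $G$ has \IP{k}. In particular, the WSF is connected almost surely on the
event $\sum_n n^3/\mu(B_n)=\infty$.
\end{theorem}

\begin{remark}
Unimodularity cannot be omitted. Two copies of $\Z^3$ joined by an edge have
cubic growth, but two walks may escape into different copies.
\end{remark}

\begin{corollary}\label{cor:log}
Let $(G,o)$ be unimodular with $\E\mu(o)<\infty$. Suppose that the random
variables $|B_n|/(n^4\log n)$, $n\ge2$, are tight. This holds if
$|B_n|=O(n^4\log n)$ almost surely or in expectation. Then the WSF is almost
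surely connected.
\end{corollary}

Corollary \ref{cor:log} contains the connectivity theorem of \cite{HH}, as
well as its extension, noted there, to subgraphs of transitive graphs of at
most quartic growth. It also covers all stationary conductances of finite
mean on $\Z^4$. Under a higher moment assumption we obtain a necessary and
sufficient condition.

\begin{theorem}\label{thm:exact}
Let $k\ge2$ and let $(G,o)$ be unimodular with $\E[\mu(o)^k]<\infty$. Almost
surely, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $G$ has \IP{k};
\item given $G$, the expected number of tuples $(n_1,\dots,n_k)$ with
$X^1_{n_1}=\dots=X^k_{n_k}$ is infinite, where $X^1,\dots,X^k$ are
independent walks from $o$;
\item $\sum_{x\in V}g(o,x)^k\mu(x)=\infty$.
\end{enumerate}
In particular, if $\E[\mu(o)^2]<\infty$, then almost every $G$ has a
connected WSF if and only if $\sum_n nP^n(o,o)=\infty$.
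\end{theorem}

\begin{remark}
For two walks on a transitive graph this criterion is due to
\cite{BLPS,LPS}. For unimodular graphs whose degree has a finite second
moment, \cite[Section 4.1]{HH} shows that \IP{2} is equivalent to the almost
sure divergence of the expected number of intersections given the graph
\emph{and one of the two walks}. Theorem \ref{thm:exact} removes the
conditioning on the walk, so that the criterion becomes accessible to
potential theory. A related result for collisions at equal times is due to
Hutchcroft and Peres \cite{HP}.
\end{remark}

Connectivity of the WSF is not inherited by arbitrary subgraphs. The
introduction of \cite{HH} suggests that it should be inherited by reasonable
ones, and the next result confirms this for all invariant subgraphs.

\begin{corollary}\label{cor:monotone}
Let $(G,o)$ be unimodular with $\E[\mu(o)^2]<\infty$, and let its marks
include symmetric edge weights $0\le\mu'_{xy}\le\mu_{xy}$. Almost surely, if
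the WSF of $G$ is connected, then so is the WSF of every infinite component
of $\{\mu'>0\}$, taken with the weights $\mu'$.
\end{corollary}

Benjamini and Schramm \cite{BS} proved that local limits of bounded-degree
planar graphs are recurrent, by means of circle packings in $\R^2$. For
sphere packings in $\R^N$, the known conclusions include $N$-parabolicity
\cite{BC,Lee} and $N$-dimensional heat kernel lower bounds up to logarithmic
factors \cite{Lee}. These leave the critical intersection properties
undecided. We prove that they hold.

\begin{theorem}\label{thm:packing}
Let $(N,k)=(4,2)$ or $(N,k)=(3,3)$. Let $(G,o)$ be an infinite local limit of
uniformly rooted finite graphs, each of which is the tangency graph of a
family of balls with disjoint interiors in $\R^N$. If
$\E[\deg(o)^k]<\infty$, then $G$, with unit weights, almost surely has
\IP{k}. In particular, its WSF is almost surely connected.
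\end{theorem}

The lattices $\Z^5$ and $\Z^4$ show that neither dimension can be raised.
Theorem \ref{thm:volume} is optimal as well. For every sufficiently regular
volume profile for which the series in \eqref{eq:series} converges, Section
\ref{sec:sharp} constructs a unimodular graph of bounded degree with that
profile and without \IP{k}. Thus the growth $n^4\log n$ forces a single tree,
while $n^4(\log n)^{1+\eps}$ does not.

The method comes from the work of Gu, Hao, Huang and Sun on Lane--Emden
inequalities \cite{GHHS1,GHHS2}. They show that a positive solution bounds a
weighted Green mass from above. They then bound the same mass from below by
decomposing the Green current into paths and applying a Hardy estimate to the
first-exit edges. We use the failure of \IP{k} in place of a positive
solution, and the main new step is that this failure bounds the Green mass
for \emph{every} integrable weight. The deterministic implication from
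\eqref{eq:series} to condition (iii) is theirs, and \cite{GHHS1} also treats
intrinsic metrics. We adapt their argument to a single annulus, because
Theorem \ref{thm:packing} requires a different metric at each scale.

Section \ref{sec:prelim} collects four elementary estimates. The upper and
lower bounds for the Green mass occupy Sections \ref{sec:upper} and
\ref{sec:lower}. They are combined in Section \ref{sec:proofs} to prove the
results above, and the examples follow in Section \ref{sec:sharp}.

\section{Preliminary estimates}\label{sec:prelim}

Fix $k\ge2$. For $m:V\to[0,\infty)$, the weighted Green mass is
\[
M_k(x;m)=\sum_{y\in V}g(x,y)^km(y),
\]
with the convention $0\cdot\infty=0$. Its finiteness does not depend on $x$,
since $g(x',\cdot)$ is at least $g(x,\cdot)$ times the probability of
reaching $x$ from $x'$.

The symbols $\PP,\E$ refer to the random graph. For a fixed graph,
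$\bP_x,\bE_x$ refer to $k$ independent walks $X^1,\dots,X^k$, all started at
$x$. Let $\cR$ be the intersection of their ranges, let $\nu_i(y)$ count the
visits of $X^i$ to $y$, and put
\[
J_A=\sum_{y\in A}\nu_1(y)\cdots\nu_k(y),
\qquad\text{so that}\qquad
\bE_xJ_A=M_k(x;\mu^k\1_A).
\]
The first three lemmas concern a fixed graph.

\begin{lemma}\label{lem:max}
Let $A\subset V$ and $K<\infty$. If $\sum_{b\in A}g(x,b)^k\le K$ for all
$x\in A$, then the same bound holds for all $x\in V$.
\end{lemma}

\begin{proof}
Let $\pi(x,a)$ be the probability that a walk from $x$ visits $A$ and first
does so at $a$. For $b\in A$, the strong Markov property gives
$g(x,b)=\sum_{a\in A}\pi(x,a)g(a,b)$. Since $\sum_a\pi(x,a)\le1$, Jensen's
inequality yields
\[
\sum_{b\in A}g(x,b)^k\le\sum_{a\in A}\pi(x,a)\sum_{b\in A}g(a,b)^k\le K.
\qedhere
\]
\end{proof}

The next lemma is the second moment calculation used for transitive chains in
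\cite{LPS}. In place of transitivity we maximize over the starting point, as
in Khas'minskii's lemma \cite{Kh}.

\begin{lemma}\label{lem:second}
Let $G$ be transient, $A\subset V$ and $K>0$. If $\bP_a(J_A>K)<2^{-k-2}$ for
every $a\in A$, then $\bE_aJ_A\le2K$ for every $a\in A$.
\end{lemma}

\begin{proof}
Let $F\subset A$ be finite and nonempty. Choose $a\in F$ at which $\bE_aJ_F$
takes its maximal value $\Lambda$ over $F$. Write
$\tilde g(x,y)=g(x,y)\mu(y)$. Distinguishing the order of two visits gives
\[
\bE_a[\nu_i(b)\nu_i(c)]
\le\tilde g(a,b)\tilde g(b,c)+\tilde g(a,c)\tilde g(c,b).
\]
By independence and the inequality $(s+t)^k\le2^{k-1}(s^k+t^k)$,
\[
\bE_aJ_F^2\le2^k\sum_{b\in F}\tilde g(a,b)^k\sum_{c\in F}\tilde g(b,c)^k
\le2^k\Lambda^2.
\]
The Paley--Zygmund inequality now gives $\bP_a(J_F>\Lambda/2)\ge2^{-k-2}$.
Since $J_F\le J_A$, the hypothesis forces $\Lambda<2K$. Let $F$ increase to
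$A$.
\end{proof}

\begin{lemma}\label{lem:martingale}
For $j\ge1$, let $D_j=\{x\in V:\bP_x(|\cR|<\infty)\ge1/j\}$. For all starting
points, $\cR\cap D_j$ is almost surely finite. If \IP{k} fails, then
$\bigcup_jD_j=V$.
\end{lemma}

\begin{proof}
Let $Z$ be the indicator of $\{|\cR|<\infty\}$, and let $h(x_1,\dots,x_k)$ be
its expectation when $X^i$ starts at $x_i$. Deleting initial segments of the
walks does not change $Z$. Hence $h$ is harmonic in each variable. If \IP{k}
fails, then $h$ is positive somewhere, and therefore everywhere. This proves
the second assertion.

Let $(\mathcal F^i_n)_n$ be the filtration of $X^i$. By the Markov property,
\begin{equation}\label{eq:mart}
h(X^1_{n_1},\dots,X^k_{n_k})
=\bE[Z\mid\mathcal F^1_{n_1}\vee\dots\vee\mathcal F^k_{n_k}].
\end{equation}
Cairoli's theorem \cite{Cai} states that, for independent filtrations and a
bounded variable $Z$ measurable with respect to the $\sigma$-field they
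generate, the right side tends to $Z$ almost surely as $\min_in_i\to\infty$.
Suppose that $\cR\cap D_j$ contains distinct vertices $y_1,y_2,\dots$. The
hitting time of $y_l$ by each walk tends to infinity with $l$, and at these
times \eqref{eq:mart} is at least $1/j$. On the other hand, $Z=0$ because
$\cR$ is infinite. This can happen only on a null set.
\end{proof}

Now let $(G,o)$ be unimodular. We call a vertex set or a function on $V$
\emph{covariant} if it is obtained from the marked graph by a measurable rule
that respects isomorphisms and does not use the root. Taking
$F(G,x,y)=\1_A(y)$ in \eqref{eq:mtp} shows that, for covariant $A$,
\begin{equation}\label{eq:root}
\PP(o\in A)=0\quad\Longrightarrow\quad A=\varnothing\text{ almost surely}.
\end{equation}

\begin{lemma}\label{lem:average}
For every covariant $m\ge0$ and every $n\ge0$,
\[
\E\frac{m(B_n)}{|B_{2n}|}\le\E m(o).
\]
\end{lemma}

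\begin{proof}
Apply \eqref{eq:mtp} to $F(G,x,y)=m(x)\1_{\{d(x,y)\le n\}}/|B(x,n)|$, and
note that $B(x,n)\subset B_{2n}$ for $x\in B_n$.
\end{proof}

\section{An upper bound for the weighted Green mass}\label{sec:upper}

In this section $(G,o)$ is unimodular, with no moment assumption on $\mu$,
and $m\ge0$ is covariant with $\E m(o)<\infty$. We first show that finiteness
of the Green mass for one weight, however sparse, implies its finiteness for
$m$.

\begin{proposition}\label{prop:weights}
Let $w\ge0$ be covariant. Almost surely, if $w\not\equiv0$ and
$M_k(o;w)<\infty$, then $M_k(o;m)<\infty$.
\end{proposition}

\begin{proof}
For an integer $K\ge1$, consider the covariant set
\[
A_K=\{a\in V:w(a)\ge1/K,\ M_k(a;w)\le K\}.
\]
We have $\sum_{b\in A_K}g(x,b)^k\le K^2$ for $x\in A_K$, and hence for all
$x\in V$ by Lemma \ref{lem:max}. The symmetry of $g$ and \eqref{eq:mtp} give
\[
\E\bigl[\1_{A_K}(o)M_k(o;m)\bigr]
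=\E\Bigl[m(o)\sum_{b\in A_K}g(o,b)^k\Bigr]\le K^2\,\E m(o)<\infty.
\]
By \eqref{eq:root}, almost surely $M_k(a;m)<\infty$ for every
$a\in\bigcup_KA_K$. This union is nonempty when $w\not\equiv0$ and
$M_k(o;w)<\infty$. The claim follows, since finiteness of the Green mass does
not depend on the pole.
\end{proof}

\begin{proposition}\label{prop:upper}
Almost surely, if \IP{k} fails, then $M_k(o;m)<\infty$.
\end{proposition}

\begin{proof}
For integers $j,K\ge1$, define the covariant sets and weights
\[
A_{j,K}=\{a\in D_j:\bP_a(J_{D_j}>K)<2^{-k-2}\},
\qquad w_{j,K}=\mu^k\1_{A_{j,K}}.
\]
Suppose that \IP{k} fails. Then $G$ is transient, because a recurrent walk
visits every vertex. By Lemma \ref{lem:martingale}, $o\in D_j$ for some $j$,
and $\cR\cap D_j$ is $\bP_o$-almost surely finite. Each vertex is visited
finitely often, so $J_{D_j}<\infty$ $\bP_o$-almost surely. Hence
$o\in A_{j,K}$ for some $K$, and in particular $w_{j,K}\not\equiv0$.

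Since $J_{A_{j,K}}\le J_{D_j}$, Lemma \ref{lem:second} applies to $A_{j,K}$
and gives $M_k(o;w_{j,K})\le2K$. It remains to apply Proposition
\ref{prop:weights} to each of the countably many weights $w_{j,K}$.
\end{proof}

\section{Annular lower bound via flow decomposition}\label{sec:lower}

Here $G$ is a fixed transient graph, and $\rho:V\to[0,\infty)$ is any
function with $\rho(o)=0$. For a directed edge $e=(x,y)$, let
$I_e=I_{xy}=(\rho(x),\rho(y)]$. This interval is empty if
$\rho(y)\le\rho(x)$, and $|I_e|$ denotes its length. Put
\[
\Gamma(x)=\sum_{y\sim x}\mu_{xy}|I_{xy}|^2,\qquad
\Gamma_r(x)=\sum_{y\sim x}\mu_{xy}|I_{xy}|\,\bigl|I_{xy}\cap(r,2r]\bigr|.
\]
Then $\Gamma_r\le\Gamma$ and $\sum_{j\ge0}\Gamma_{2^j}\le\Gamma$.

\begin{proposition}\label{prop:lower}
Let $r>0$, and suppose that $U=\{\rho<3r\}$ is finite. Then
\[
M_k(o;\Gamma_r)\ge(k-1)\frac{r^{2k}}{\Gamma(U)^{k-1}}.
\]
\end{proposition}

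The proof follows the scheme of \cite[Section 4]{GHHS2} and \cite{GHHS1}, and
takes up the rest of this section.

\subsection{Paths of the Green current}

Let $u$ be the Green function with pole $o$ of the walk killed on leaving
$U$. Thus $0\le u\le g(o,\cdot)$, $u=0$ outside $U$, and
\[
\sum_{y\sim x}\mu_{xy}\bigl(u(x)-u(y)\bigr)=\1_{\{o\}}(x),\qquad x\in U.
\]
Keep only the directed edges $e=(x,y)$ with $\delta_e=u(x)-u(y)>0$. There are
finitely many of them, and their tails lie in $U$. The numbers
$\theta_e=\mu_{xy}\delta_e$ form a unit flow from $o$ to $V\setminus U$. It
has no directed cycle, since $u$ drops along every kept edge. A finite
acyclic unit flow is a convex combination of directed paths from the source
to the sinks \cite{FF}. Hence there is a random directed path $\gamma$ from
$o$ to $V\setminus U$ with
\begin{equation}\label{eq:marginal}
\bP_\gamma(e\in\gamma)=\mu_{xy}\delta_e\qquad\text{for every kept edge }e=(x,y).
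\end{equation}

\subsection{First exits}

For $0<t\le3r$, let $e(t)$ be the first edge of $\gamma$ whose head $y$
satisfies $\rho(y)\ge t$. It exists because $\gamma$ ends outside $U$, and
$t\in I_{e(t)}$. Define
\[
\eta(t)=\frac{\delta_{e(t)}}{|I_{e(t)}|},\qquad
H(t)=\int_t^{3r}\eta(t')\,dt'.
\]
The function $\eta$ is a positive step function. For $t'\ge t$, the edge
$e(t')$ does not precede $e(t)$ on $\gamma$. Each edge $e$ contributes at
most $\delta_e$ to $H(t)$, because it can be selected only for $t'\in I_e$.
The drops along the part of $\gamma$ that starts at a vertex $x$ add up to
$u(x)$. Consequently,
\[
H(t)\le u(x)\le g(o,x),\qquad\text{where $x$ is the tail of }e(t).
\]
Summing over the edges of $\gamma$ and using \eqref{eq:marginal}, we obtain
\begin{equation}\label{eq:mass}
\bE_\gamma\int_r^{2r}\frac{H^k}{\eta}\,dt
\le\sum_{e=(x,y)}\mu_{xy}\,g(o,x)^k|I_e|\,\bigl|I_e\cap(r,2r]\bigr|
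\le M_k(o;\Gamma_r).
\end{equation}
In the same way, $Y=\int_{2r}^{3r}\eta^{-1}\,dt$ satisfies
\begin{equation}\label{eq:cut}
\bE_\gamma Y\le\sum_{e=(x,y)}\mu_{xy}|I_e|^2\le\Gamma(U).
\end{equation}

\subsection{The Hardy estimate along a path}

Since $H'=-\eta$ outside a finite set,
\[
\int_r^{2r}\frac{\eta}{H^k}\,dt\le\frac{H(2r)^{1-k}}{k-1}.
\]
The Cauchy--Schwarz inequality on $(r,2r)$ and on $(2r,3r)$ therefore gives
\[
\int_r^{2r}\frac{H^k}{\eta}\,dt\ge(k-1)r^2H(2r)^{k-1},
\qquad H(2r)\ge\frac{r^2}{Y}.
\]
By \eqref{eq:mass}, Jensen's inequality and \eqref{eq:cut},
\[
M_k(o;\Gamma_r)\ge(k-1)r^{2k}\,\bE_\gamma[Y^{1-k}]
\ge(k-1)r^{2k}\,\Gamma(U)^{1-k}.
\]
This is Proposition \ref{prop:lower}.\qed

\section{Proofs of the main results}\label{sec:proofs}

Since $\mu(B_n)$ is nondecreasing, \eqref{eq:series} is equivalent to
\begin{equation}\label{eq:dyadic}
\sum_{j=1}^\infty\frac{4^{jk}}{\mu(B_{2^j})^{k-1}}=\infty.
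\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Recurrent graphs have \IP{k}, so let $G$ be transient and satisfy
\eqref{eq:series}. Take $\rho=d(o,\cdot)$, for which $\Gamma\le\mu$. Summing
Proposition \ref{prop:lower} over $r=2^j$ and using \eqref{eq:dyadic}, we get
\[
M_k(o;\mu)\ge(k-1)\sum_{j=0}^\infty\frac{4^{jk}}{\mu(B_{2^{j+2}})^{k-1}}
=\infty.
\]
By Proposition \ref{prop:upper} with $m=\mu$, almost every such $G$ has
\IP{k}. The statement about the forest follows from \eqref{eq:blps}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
By Lemma \ref{lem:average} and the hypothesis, the variables
\[
Z_j=\frac{\mu(B_{2^j})}{j16^j}
=\frac{\mu(B_{2^j})}{|B_{2^{j+1}}|}\cdot\frac{|B_{2^{j+1}}|}{j16^j},
\qquad j\ge1,
\]
are tight. For $k=2$, the series in \eqref{eq:dyadic} is $\sum_j(jZ_j)^{-1}$.
Suppose that it is at most a constant $T$ on an event $\Omega$ of probability
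$2\eps>0$. Choose $\lambda$ with $\PP(Z_j>\lambda)\le\eps$ for all $j$. Then
\[
T\ge\sum_j\frac{\PP(\Omega\cap\{Z_j\le\lambda\})}{j\lambda}
\ge\sum_j\frac{\eps}{j\lambda}=\infty,
\]
which is impossible. Thus \eqref{eq:series} holds almost surely, and Theorem
\ref{thm:volume} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The expectation in (ii) is $\bE_oJ_V=M_k(o;\mu^k)$. As $J_V\ge|\cR|$, (i)
implies (ii). The converse is Proposition \ref{prop:upper} with $m=\mu^k$.
The weights $\mu$ and $\mu^k$ are both positive and integrable, so (ii) and
(iii) are equivalent by Proposition \ref{prop:weights}. The last assertion
follows from \eqref{eq:blps} and the identity
\[
\sum_xg(o,x)^2\mu(x)
=\frac1{\mu(o)}\sum_{i,j\ge0}\sum_xP^i(o,x)P^j(x,o)
=\frac1{\mu(o)}\sum_{n\ge0}(n+1)P^n(o,o).\qedhere
\]
\end{proof}

The next proof uses the trace of Aldous and Lyons \cite[Section 5]{AL}, who
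applied it to compare return probabilities. On uniformly bounded covariant
operators on $\ell^2(V)$, the functional $\Tr S=\E\langle S\1_o,\1_o\rangle$
is positive and satisfies $\Tr(ST)=\Tr(TS)$.

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
Let $L$ be the Friedrichs extension on $\ell^2(V)$, with counting measure, of
\[
Lf(x)=\sum_{y\sim x}\mu_{xy}\bigl(f(x)-f(y)\bigr),
\]
initially defined for finitely supported $f$. Define $L'$ from $\mu'$ in the
same way. For $\lambda>0$,
\[
\langle f,(L+\lambda)^{-1}f\rangle
=\sup_\phi\bigl\{2\langle f,\phi\rangle-\langle\phi,(L+\lambda)\phi\rangle\bigr\},
\]
where $\phi$ runs over finitely supported functions. Hence
$0\le(L+\lambda)^{-1}\le(L'+\lambda)^{-1}\le\lambda^{-1}$ as operators. The
matrix entries of these two resolvents are nonnegative. As
$\lambda\downarrow0$, they increase to $g$ and to the Green function $g'$ of
$\mu'$. Here $g'$ vanishes between distinct components and is infinite on
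finite ones.

For an integer $K\ge1$, let $A_K=\{a:\sum_xg'(a,x)^2\le K\}$, and put
\[
S=\1_{A_K}(L+\lambda)^{-1}\1_{A_K},\qquad
T=\1_{A_K}(L'+\lambda)^{-1}\1_{A_K}.
\]
Since $0\le S\le T$,
\[
\Tr T^2-\Tr S^2=\Tr\bigl((T+S)^{1/2}(T-S)(T+S)^{1/2}\bigr)\ge0.
\]
Moreover $\Tr T^2\le K$. Letting $\lambda\downarrow0$ gives
$\E[\1_{A_K}(o)M_2(o;\1_{A_K})]\le K$. By \eqref{eq:root} and Proposition
\ref{prop:weights}, almost surely $M_2(o;\mu^2)<\infty$ whenever some $A_K$
is nonempty. In that case $G$ fails \IP{2}.

It remains to check that, almost surely, every infinite $\mu'$-component
without \IP{2} lies in $\bigcup_KA_K$. By \eqref{eq:root}, it suffices to
check this at the root. The component of the root, conditioned to be
infinite, is unimodular, as one sees by restricting \eqref{eq:mtp} to pairs
in the same infinite component. Proposition \ref{prop:upper}, applied to this
component with $m\equiv1$, gives the claim.
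\end{proof}

For sphere packings we need a theorem of Lee. A vertex weight
$\omega:V\to[0,\infty)$ defines edge lengths
$\ell_{xy}=(\omega(x)+\omega(y))/2$. Let $d_\omega$ be the resulting path
pseudometric and $B_\omega(x,R)$ its closed balls.

\begin{theorem}[Lee {\cite[Section 1.3]{Lee}}]\label{thm:lee}
Let $N\ge2$, and let $(G,o)$ be a local limit of uniformly rooted tangency
graphs of finite sphere packings in $\R^N$. There is a constant $C_0$ with
the following property. For every $R\ge1$ there is a random vertex weight
$\omega$ such that $(G,\omega,o)$ is unimodular, $\E[\omega(o)^N]=1$, and
$|B_\omega(o,R)|\le C_0R^N$ almost surely.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:packing}]
In both cases $2/N+1/k=1$, that is, $N(k-1)=2k$. Suppose that \IP{k} fails
with positive probability. By Proposition \ref{prop:upper} with $m\equiv1$,
there is $K$ such that
\[
A=\{a\in V:M_k(a;1)\le K\}\quad\text{satisfies}\quad\alpha=\PP(o\in A)>0.
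\]
Put $f_n(x)=\sum_{a\in A,\ d(x,a)>n}g(x,a)^k$. By Lemma \ref{lem:max},
$0\le f_n\le K$ and $f_n\to0$ pointwise. Since
$\kappa=\|\deg(o)\|_{L^k}<\infty$, dominated convergence shows that
\[
\eps_n=\frac12\Bigl\|\sum_{y\sim o}\bigl(f_n(o)+f_n(y)\bigr)\Bigr\|_{L^k}
\longrightarrow0.
\]
We shall bound $\eps_n$ from below by a positive constant.

Fix $n$. For $r\ge1$, take $\omega$ from Theorem \ref{thm:lee} with $R=3r$,
and let $\sigma(x)=\sum_{y\sim x}\ell_{xy}^2$. For covariant $f\ge0$, the
bound $\ell_{xy}^2\le(\omega(x)^2+\omega(y)^2)/2$ and \eqref{eq:mtp} give
\[
\E[\sigma(o)f(o)]
\le\frac12\E\Bigl[\omega(o)^2\sum_{y\sim o}\bigl(f(o)+f(y)\bigr)\Bigr].
\]
H\"older's inequality with exponents $N/2$ and $k$ yields
$\E\sigma(o)\le\kappa$ and $\E[\sigma(o)f_n(o)]\le\eps_n$. Two further
applications of \eqref{eq:mtp} now give
\begin{gather}
\E\Bigl[\1_A(o)\sum_{x\notin B_n}g(o,x)^k\sigma(x)\Bigr]
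=\E[\sigma(o)f_n(o)]\le\eps_n,\label{eq:tail}\\
\E\,\sigma\bigl(B_\omega(o,3r)\bigr)
=\E\bigl[\sigma(o)|B_\omega(o,3r)|\bigr]\le C_0\kappa(3r)^N.\notag
\end{gather}
Put $\Lambda=3^{N+1}C_0\kappa/\alpha$, which depends on neither $n$ nor $r$.
By Markov's inequality,
\[
\PP\bigl(\sigma(B_\omega(o,3r))>\Lambda r^N\bigr)\le\alpha/3.
\]
Since $\E\omega(o)\le1$, Lemma \ref{lem:average} also gives
\[
\PP\bigl(\omega(B_{n+1})>r\bigr)
\le r^{-1/2}+\PP\bigl(|B_{2n+2}|>r^{1/2}\bigr).
\]
Choose $r$ so large that the right side is at most $\alpha/3$. With
probability at least $\alpha/3$ we then have
\[
o\in A,\qquad\sigma(B_\omega(o,3r))\le\Lambda r^N,\qquad\omega(B_{n+1})\le r.
\]

On this event $G$ is transient, and we apply Proposition \ref{prop:lower}
with $\rho=d_\omega(o,\cdot)$. We have $\Gamma_r\le\Gamma\le\sigma$. Moreover
$\rho\le\omega(B_{n+1})\le r$ on $B_{n+1}$, so $\Gamma_r$ vanishes on $B_n$.
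Therefore
\[
\sum_{x\notin B_n}g(o,x)^k\sigma(x)\ge M_k(o;\Gamma_r)
\ge\frac{r^{2k}}{(\Lambda r^N)^{k-1}}=\Lambda^{1-k}.
\]
By \eqref{eq:tail}, $\eps_n\ge\alpha\Lambda^{1-k}/3$ for every $n$. This
contradicts $\eps_n\to0$.
\end{proof}

\section{Sharpness on graphs of Laakso type}\label{sec:sharp}

The last result shows that the series in \eqref{eq:series} marks the exact
threshold among regular volume profiles.

\begin{theorem}\label{thm:sharp}
Let $v:[1,\infty)\to(0,\infty)$ be nondecreasing, and suppose that
$a\le v(2r)/v(r)\le b$ for all $r\ge1$, where $4<a\le b<\infty$. There is a
unimodular random graph of bounded degree, with unit weights, such that
$\mu(B(x,n))\asymp v(n)$ uniformly in $x\in V$ and $n\ge1$, and with the
following property. Whenever $k\ge2$ and
\begin{equation}\label{eq:conv}
\sum_{n=1}^\infty\frac{n^{2k-1}}{v(n)^{k-1}}<\infty,
\end{equation}
$k$ independent walks almost surely have only finitely many common vertices.
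\end{theorem}

We use a stationary version of the gluing construction of Laakso \cite{La},
which Barlow \cite{Ba} adapted to graphs. Normalize $v(1)=1$. Let $Q_j$ be
the largest power of two not exceeding $2^{-j}v(2^j)$, and put
$q_j=Q_{j+1}/Q_j$. Then $Q_0=1$, and the $q_j$ are integers with
$2\le q_j\le b$. Let
\[
\Xi=\bigoplus_{j\ge0}\Z/q_j\Z,\qquad V=\Z\times\Xi.
\]
Choose a $2$-adic integer $z$ according to Haar measure. Say that $n\in\Z$
has \emph{level} $j$ if $n+z\equiv2^j\pmod{2^{j+1}}$. Almost surely each
integer has exactly one level. Join $(n,\xi)$ to $(n\pm1,\xi)$. If $n$ has
level $j$, also join $(n,\xi)$ to every $(n,\xi')$ such that $\xi'$ differs
from $\xi$ exactly in coordinate $j$.

The resulting graph $G$ is connected and has degrees at most $b+1$. Its law
is invariant under the translations of the abelian group $V$. Hence, with
$o=0$, we have $\E F(G,o,x)=\E F(G,-x,o)$, and summing over $x$ gives
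\eqref{eq:mtp}. Constants below depend only on $a$, $b$ and $k$.

\begin{lemma}\label{lem:vol}
We have $|B(x,r)|\asymp v(r)$ for all $x\in V$ and all integers $r\ge1$.
\end{lemma}

\begin{proof}
Let $x=(n,\xi)$. The interval $(n-2^i,n+2^i)$ contains at most one integer of
level greater than $i$. A path from $x$ of length less than $2^i$ can
therefore change only the coordinates $0,\dots,i$ of $\xi$ and one further
coordinate, which is determined by $n$ and $i$. Thus
\[
|B(x,2^i-1)|\le2^{i+1}Q_{i+1}b\le Cv(2^i).
\]
Conversely, $[n,n+2^i)$ contains an integer of each level $j<i$. Traverse
this interval, changing coordinates as needed, and then turn back. In at most
$3\cdot2^i$ steps this reaches any $(n',\xi')$ with $n'\in[n,n+2^i)$ and
$\xi'_j=\xi_j$ for all $j\ge i$. Hence
$|B(x,3\cdot2^i)|\ge2^iQ_i\ge v(2^i)/2$. The doubling property of $v$
completes the proof.
\end{proof}

Let $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$, and let $p_t$ be the kernel of
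$e^{-tL}$ on $\ell^2(V)$. Then $g=\int_0^\infty p_t\,dt$ and
$\sum_yp_t(x,y)=1$.

\begin{lemma}\label{lem:heat}
We have $p_t(x,y)\le C/v(\sqrt t)$ for all $x,y\in V$ and $t\ge1$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $\xi$. The dual group of $\Xi$ is
$\prod_j\Z/q_j\Z$, with Haar probability measure $d\chi$. On the fibre over
$\chi$, the operator $L$ becomes $L_\chi=L_\Z+W_\chi$. Here $L_\Z$ is the
Laplacian of $\Z$, and $W_\chi(n)=q_j\1_{\{\chi_j\ne0\}}$ when $n$ has level
$j$. By Fourier inversion,
\[
p_t(x,y)\le\int\|e^{-tL_\chi}\|_{1\to\infty}\,d\chi.
\]

Let $j$ be the first index with $\chi_j\ne0$. The set of $\chi$ with a given
first index $j$ has measure at most $1/Q_j$. For such $\chi$, we have
$W_\chi\ge1$ on a progression of step $l=2^{j+1}$. If $n_0$ belongs to this
progression and $n_0\le n<n_0+l$, then
\[
|\phi(n)|^2\le2|\phi(n_0)|^2+2l\sum_{i=n_0}^{n_0+l-1}|\phi(i+1)-\phi(i)|^2.
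\]
Summation gives $\|\phi\|_2^2\le2l^2\langle L_\chi\phi,\phi\rangle$, so
$\|e^{-tL_\chi}\|_{2\to2}\le e^{-ct4^{-j}}$. Since $W_\chi\ge0$, the kernel
of $e^{-tL_\chi}$ is dominated by that of $e^{-tL_\Z}$. Its $1\to2$ and
$2\to\infty$ norms are therefore at most $Ct^{-1/4}$. Splitting $t$ into
three equal parts, we obtain
\[
p_t(x,y)\le Ct^{-1/2}\sum_{j\ge0}\frac{2^j}{v(2^j)}\,e^{-ct4^{-j}}.
\]
Let $2^i\le\sqrt t<2^{i+1}$. The ratio of the $j$th term to $2^i/v(2^i)$ is
at most $2^{i-j}$ for $j\ge i$, and at most $b^{i-j}e^{-c4^{i-j}}$ for $j<i$.
The sum is thus at most $C2^i/v(2^i)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The volume estimate follows from Lemma \ref{lem:vol} and the degree bound.
Put $\Phi(t)=\sup_x\int_t^\infty p_s(o,x)\,ds$. Since $a>4$, Lemma
\ref{lem:heat} gives $\Phi(t)\le Ct/v(\sqrt t)$ for $t\ge1$, and $\Phi$ is
bounded on $[0,1]$. Hence
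\begin{align*}
\sum_xg(o,x)^k
&=k\int_0^\infty\sum_xp_t(o,x)
\Bigl(\int_t^\infty p_s(o,x)\,ds\Bigr)^{k-1}dt\\
&\le k\int_0^\infty\Phi(t)^{k-1}\,dt
\le C+C\int_1^\infty\frac{r^{2k-1}}{v(r)^{k-1}}\,dr,
\end{align*}
which is finite by \eqref{eq:conv}. The degrees are bounded, and Green
functions with different poles are comparable. Thus $J_V$ has finite
expectation for all starting points, and $\cR$ is almost surely finite.
\end{proof}

Taking $k=2$ and $v(r)=r^4(\log(1+r))^{1+\eps}$ shows, by \eqref{eq:blps},
that the power of the logarithm in Corollary \ref{cor:log} cannot be
increased. For an individual graph, convergence of the series in
\eqref{eq:series} need not imply that the forest is disconnected. Under the
second moment assumption, that question is decided by Theorem
\ref{thm:exact}.

\begin{thebibliography}{99}

\bibitem{AL}
D. Aldous and R. Lyons,
\emph{Processes on unimodular random networks},
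Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{AHNR}
O. Angel, T. Hutchcroft, A. Nachmias, and G. Ray,
\emph{Hyperbolic and parabolic unimodular random maps},
Geom. Funct. Anal. \textbf{28} (2018), 879--942.

\bibitem{Ba}
M. T. Barlow,
\emph{Which values of the volume growth and escape time exponent are possible
for a graph?}, Rev. Mat. Iberoam. \textbf{20} (2004), 1--31.

\bibitem{BC}
I. Benjamini and N. Curien,
\emph{On limits of graphs sphere packed in Euclidean space and applications},
European J. Combin. \textbf{32} (2011), 975--984.

\bibitem{BLPS}
I. Benjamini, R. Lyons, Y. Peres, and O. Schramm,
\emph{Uniform spanning forests},
Ann. Probab. \textbf{29} (2001), 1--65.

\bibitem{BS}
I. Benjamini and O. Schramm,
\emph{Recurrence of distributional limits of finite planar graphs},
Electron. J. Probab. \textbf{6} (2001), no.~23.

\bibitem{Cai}
R. Cairoli,
\emph{Une in\'egalit\'e pour martingales \`a indices multiples et ses
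applications}, S\'eminaire de Probabilit\'es IV, Lecture Notes in Math.,
vol.~124, Springer, 1970, 1--27.

\bibitem{ET}
P. Erd\H{o}s and S. J. Taylor,
\emph{Some intersection properties of random walk paths},
Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 231--248.

\bibitem{FF}
L. R. Ford, Jr., and D. R. Fulkerson,
\emph{Flows in Networks}, Princeton University Press, 1962.

\bibitem{GHHS1}
Q. Gu, L. Hao, X. Huang, and Y. Sun,
\emph{Flow decomposition, Green testing, and Lane--Emden inequalities on
weighted graphs}, preprint, arXiv:2604.24932, 2026.

\bibitem{GHHS2}
Q. Gu, L. Hao, X. Huang, and Y. Sun,
\emph{A sharp integral criterion for the Lane--Emden system of inequalities
on weighted graphs}, preprint, arXiv:2608.01191, 2026.

\bibitem{HH}
N. Halberstam and T. Hutchcroft,
\emph{Uniqueness of the infinite tree in low-dimensional random forests},
Probab. Math. Phys. \textbf{5} (2024), 1185--1216.

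\bibitem{HP}
T. Hutchcroft and Y. Peres,
\emph{Collisions of random walks in reversible random graphs},
Electron. Commun. Probab. \textbf{20} (2015), no.~63.

\bibitem{Kh}
R. Z. Khas'minskii,
\emph{On positive solutions of the equation $\mathfrak Au+Vu=0$},
Theory Probab. Appl. \textbf{4} (1959), 309--318.

\bibitem{La}
T. J. Laakso,
\emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak
Poincar\'e inequality}, Geom. Funct. Anal. \textbf{10} (2000), 111--123.

\bibitem{Lee}
J. R. Lee,
\emph{Discrete uniformizing metrics on distributional limits of sphere
packings}, Geom. Funct. Anal. \textbf{28} (2018), 1091--1130;
arXiv:1701.07227.

\bibitem{LPS}
R. Lyons, Y. Peres, and O. Schramm,
\emph{Markov chain intersections and the loop-erased walk},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39} (2003), 779--791.

\bibitem{Pem}
R. Pemantle,
\emph{Choosing a spanning tree for the integer lattice uniformly},
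Ann. Probab. \textbf{19} (1991), 1559--1574.

\end{thebibliography}
\end{document}
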